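\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bfseries Approximate Sampling of Graph Factorizations\\ with Three or More Factors is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a given degree sequence is a partition of a complete graph into two factors with prescribed degrees. Such partitions can now be sampled in polynomial time for every degree sequence. We determine what happens with more factors in regular bipartite graphs, where a factorization always exists and is easy to find. For every $q\ge3$, it is NP-hard to approximate the number of proper $q$-edge-colourings of a $q$-regular bipartite graph, even within an exponential factor, and there is no polynomial-time approximate sampler unless $\mathrm{NP}=\mathrm{RP}$. A complete dichotomy follows: factorizations with fixed positive degrees $d_1,\dots,d_c$ are tractable if $c\le2$ and intractable if $c\ge3$. In particular, unless $\mathrm{NP}=\mathrm{RP}$, no efficiently computable Markov chain mixes rapidly on all half-regular factorizations of complete bipartite graphs, or on the completions of all Latin rectangles. This happens although the instances satisfy the natural analogue of $P$-stability. The proof simulates spins on the complex sphere by edge-colourings, and uses a first-order phase transition which appears at three colours.

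\bigskip
\noindent\textbf{Keywords} {\small degree sequences, factorizations, edge-colourings, Latin rectangles, $P$-stability, approximate counting, hardness of sampling}
\end{abstract}

\section{Introduction}

In this paper we find the number of colours at which sampling under degree constraints stops being tractable. We describe only the background needed to state the problem; for the history of the switch Markov chain see \cite{EGMMSS,FQW}.

\medskip

Kannan, Tetali and Vempala \cite{KTV} conjectured that the switch chain mixes rapidly on the realizations of every degree sequence. For a long time the best results assumed $P$-stability \cite{JS}, which says that a small perturbation of the degrees increases the number of realizations by at most a polynomial factor. Rapid mixing was proved for all $P$-stable sequences in \cite{EGMMSS}. Erd\H{o}s, Mezei and Mikl\'os \cite{EMM}, extending work of Amanatidis and Kleer \cite{AK}, carried this over to thin degree intervals. In 2026 the conjecture was proved in full, by Fu, Qin and Wang \cite{FQW} for bipartite graphs and in \cite{OAIswitch} for simple graphs. Together with the approximation schemes for perfect matchings \cite{JSV,OAIpm}, this settles the sampling problem when there are two kinds of pairs, edges and non-edges.

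\medskip

The next case is that of several kinds of edges, each with its own degree sequence. In general even the existence of a realization is NP-complete \cite{DGM,Holyer}, so the sampling question is of interest on classes where realizations are guaranteed. The basic one is given by K\H{o}nig's theorem: every regular bipartite graph splits into perfect matchings. Aksen, Mikl\'os and Zhou \cite{AMZ} studied the related class of half-regular factorizations of complete bipartite graphs, and Hong and Mikl\'os \cite{HM} studied edge-colourings of bipartite graphs. Both papers construct irreducible Markov chains, in the spirit of the chain of Jacobson and Matthews for Latin squares \cite{JM}, and leave their mixing time open. Exact counting of edge-colourings is \#P-hard \cite{CGW}. To our knowledge, neither an algorithm nor a hardness result was known for approximate counting or sampling in regular bipartite graphs.

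\medskip

Our main result (Theorem~\ref{thm:main}) is that both tasks are intractable as soon as there are three colours. Theorem~\ref{thm:dich} extends this to every choice of factor degrees. Thus the obstacle is not the design of the chains: no efficient algorithm of any kind can do the job, unless $\mathrm{NP}=\mathrm{RP}$.

\medskip

The problem has the features which usually point to rapid mixing. The number of colourings is stable under perturbations of the graph and of the degrees (Section~\ref{sec:stable}). The same stability obstructs the usual gadgets. For example, extending a partial edge-colouring of a bipartite graph is NP-complete \cite{Fiala}, but exchanging two colours along alternating paths prevents a gadget from copying a colour, even approximately (Remark~\ref{rem:copy}). We therefore store information not in the colours, but in the phase of a system of continuous spins which the colourings simulate.

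\medskip

Several ingredients have earlier sources. The relation between sums over circuit partitions and integrals of inner products is due to Moore and Russell \cite{MR}. Goldberg and Jerrum \cite{GJ} used a first-order mean-field transition as a gadget, to prove \#BIS-hardness of the ferromagnetic Potts model. A first-order transition for permutations weighted by $q^{\#\text{cycles}}$, $q\ge3$, was established by Bj\"ornberg \cite{Bj}; we detect ours by Landau's classical argument with a cubic term. To reach NP-hardness we also need the ordered phases to repel each other, and this is achieved by the factor in Lemma~\ref{lem:repel}.

\section{Definitions and Notation}

Let $[q]=\{1,\dots,q\}$. Bipartite graphs have a left and a right class. Parallel edges are allowed in intermediate constructions, but the theorems concern simple graphs. Logarithms are natural, and $\alpha(H)$ is the independence number of $H$.

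\begin{definition}
Let $d=(d_1,\dots,d_c)$ be positive integers with sum $\Delta$. A \emph{$d$-factorization} of a $\Delta$-regular graph $G$ is a colouring $E(G)\to[c]$ in which every vertex meets exactly $d_a$ edges of colour $a$, for each $a$. Their number is $Z_d(G)$. If $d$ consists of $q$ ones, we speak of \emph{$q$-edge-colourings} and write $Z_q(G)$.
\end{definition}

If $G$ is bipartite, a $d$-factorization is found in polynomial time by splitting $G$ into perfect matchings and grouping them.

\begin{definition}
A \emph{sampler with error $\varepsilon$} is a randomized polynomial-time algorithm whose output is within total variation distance $\varepsilon$ of the uniform distribution on the solutions. An \emph{FPRAS} approximates the number of solutions within a factor $1+\varepsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.
\end{definition}

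A rapidly mixing Markov chain with uniform stationary distribution gives a sampler with any fixed error, provided its steps can be carried out in polynomial time.

\begin{definition}[\cite{AMZ}]
A \emph{demand matrix} for $K_{m,n}$ prescribes, for every vertex and every colour, the number of edges of that colour at that vertex. It is \emph{half-regular} if the $m$ left vertices all have the same demands. Its \emph{realizations} are the colourings of $E(K_{m,n})$ which meet the demands.
\end{definition}

We use the following two results.

\begin{theorem}[Jerrum, Sinclair and Vigoda \cite{JSV}]\label{thm:JSV}
For the subgraphs with prescribed degrees of a given bipartite graph, there is an FPRAS and a sampler with any prescribed error.
\end{theorem}

\begin{theorem}[\cite{AKann,CC}]\label{thm:MIS}
There is a constant $\eta_0>0$ such that it is NP-hard to compute, given a cubic graph $H$ on $n$ vertices, a number within $\eta_0n$ of $\alpha(H)$.
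\end{theorem}

The additive form follows from the usual multiplicative one because $\alpha(H)\ge n/4$.

\paragraph{Our contribution.} We prove the following two theorems.

\begin{theorem}\label{thm:main}
For every $q\ge3$ there is $c_q>0$ such that the following hold for simple $q$-regular bipartite graphs $G$.
\begin{enumerate}
\item[(a)] It is NP-hard to approximate $Z_q(G)$ within a factor $\exp(c_q|V(G)|)$.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, the $q$-edge-colourings of $G$ have no sampler with error $1/3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dich}
Fix positive integers $d=(d_1,\dots,d_c)$, and consider the $d$-factorizations of simple $(d_1+\dots+d_c)$-regular bipartite graphs. If $c\le2$, there is an FPRAS and a sampler with any prescribed error. If $c\ge3$, there is neither an FPRAS nor a sampler with error $1/4$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

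\begin{corollary}
Fix $q\ge3$. Unless $\mathrm{NP}=\mathrm{RP}$, there is neither an FPRAS nor a sampler with error $1/3$ for
\begin{enumerate}
\item[(i)] the realizations of a half-regular demand matrix for $K_{q,n}$, where the number of colours is part of the input;
\item[(ii)] the completions of an $(n-q)\times n$ Latin rectangle to a Latin square.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ be simple and $q$-regular, with classes $L$ and $R$ of size $n$. For (i), take the complete bipartite graph between $[q]$ and $L$, and use $R$ as the set of colours. Every $a\in[q]$ demands each colour once, and every $u\in L$ demands each colour of $N_G(u)$ once. Giving the pair $au$ the colour $v$ corresponds to giving the edge $uv$ of $G$ the colour $a$. This is a bijection between the realizations and the $q$-edge-colourings of $G$.

For (ii), split the bipartite complement of $G$ into $n-q$ perfect matchings. They are the rows of a Latin rectangle whose completions are the $q$-edge-colourings of $G$.
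\end{proof}

The bound $q\ge3$ cannot be lowered in (i): realizations for $K_{2,n}$ are Eulerian orientations of a multigraph on the colours, and these have an FPRAS \cite{MW}. Our results concern the worst case. They say nothing about Latin squares with no prescribed row, about edge-colourings with spare colours, or about half-regular demand matrices with a bounded number of colours.

\section{Constructing and counting the auxiliary networks}

We fix $q\ge3$. We first reduce counting to sampling. Then we show that edge-colourings can simulate networks of wires, and that networks can simulate systems of spins.

\subsection{Stability under switches}\label{sec:stable}

A \emph{switch} replaces edges $u_1v_1,u_2v_2$ by two new edges $u_1v_2,u_2v_1$, where $u_1,u_2$ are left vertices.

\begin{lemma}\label{lem:switch}
Let $G'$ be obtained from the $q$-regular bipartite graph $G$ by a switch. Let $s$ be the probability that the two old edges have the same colour in a uniform $q$-edge-colouring of $G$. Define $s'$ likewise for the new edges and $G'$. Then
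\[
sZ_q(G)=s'Z_q(G')\qquad\text{and}\qquad |Z_q(G')-Z_q(G)|\le(q-1)\,s\,Z_q(G).
\]
In particular, $Z_q(G')\le qZ_q(G)$.
\end{lemma}

\begin{proof}
Cut the two edges into four half-edges, at $u_1,v_1,u_2,v_2$ in this order. Let $A$, $B$ and $C$ count the proper colourings in which the half-edges have colours $(1,1,2,2)$, $(1,2,2,1)$ and $(1,1,1,1)$, respectively. By the symmetry of the colours,
\[
Z_q(G)=qC+q(q-1)A,\qquad Z_q(G')=qC+q(q-1)B,\qquad sZ_q(G)=qC=s'Z_q(G').
\]
In a colouring counted by $A$, follow the path of colours $1$ and $2$ which starts with the half-edge at $u_1$. It leaves left vertices by colour $2$ and right vertices by colour $1$, so it ends with the half-edge at $v_1$ or at $u_2$. Exchanging the two colours on the path gives the pattern $(2,2,2,2)$ or $(2,1,1,2)$. This map is injective, so $A\le B+C$. By symmetry $B\le A+C$, and the lemma follows.
\end{proof}

\begin{remark}\label{rem:copy}
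The same argument gives $C\le A+B$. So no gadget with these four half-edges can make their being all equal much more likely than the other patterns.
\end{remark}

The next lemma is the analogue of $P$-stability. It is not needed for the reduction, but it shows that stability does not imply tractability once there are three colours.

\begin{lemma}
Define the defect of an arbitrary map $E(G)\to[q]$ as $\sum_{v,a}|\deg_a(v)-1|$, where $\deg_a(v)$ counts the edges of colour $a$ at $v$. For fixed $t$, every $q$-regular bipartite graph $G$ on $n$ vertices has $O(n^t)Z_q(G)$ maps of defect at most $t$.
\end{lemma}

\begin{proof}
If the defect is positive, some vertex $v$ sees a colour $a$ at least twice and misses a colour $b$. At every vertex, pair as many edges of colour $a$ with edges of colour $b$ as possible. Start with an edge of colour $a$ at $v$, and follow the pairs until the trail ends with an unpaired edge, at a vertex $w$. By parity the trail cannot return to $v$.

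Exchange $a$ and $b$ on the trail. The defect at $v$ drops by $2$. At $w$, one edge passes from the more frequent of the two colours to the less frequent one, which does not increase the defect. All other colour degrees stay the same. Given the new map and $v,w,a,b$, there are $O(1)$ possible trails, because the continuation is forced at all but $t+2$ vertices. The claim follows by induction on $t$.
\end{proof}

The standard reduction from counting to sampling would fix the colours of some edges, and so leave our class of instances. Switches give a substitute.

\begin{lemma}\label{lem:sample}
Suppose that $q$-edge-colourings of simple $q$-regular bipartite graphs have a sampler with error $1/3$. Then for every $\varepsilon>0$, a randomized polynomial-time algorithm computes $\log Z_q(G)$ within $\varepsilon|V(G)|$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Taking $q$ disjoint copies of $G$, we may assume that the classes have a size $n$ divisible by $q$. By Ryser's argument \cite{Ryser}, we can find in polynomial time at most $qn$ switches which lead from $G$, through simple graphs, to a disjoint union of copies of $K_{q,q}$. The number of colourings of the last graph is known. So it suffices to estimate $\log(Z_q(F')/Z_q(F))$ within a small constant for each switch $F\to F'$ of the sequence.

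Fix a small $\xi>0$, and let $s,s'$ be as in Lemma~\ref{lem:switch}. Run the sampler on the union of many disjoint copies of $F$. In a uniform colouring the copies are independent, so the observed frequency is within $\xi^2$ of $s$ with probability at least $0.99$. For the sampler this probability is at least $0.99-1/3>1/2$. The median of $O(\log n)$ runs is therefore an estimate $\hat s$ with $|\hat s-s|\le\xi^2$, except with probability $n^{-2}$. Obtain $\hat s'$ in the same way.

If $\hat s<\xi$, the ratio $Z_q(F')/Z_q(F)$ is within $2q\xi$ of $1$, by Lemma~\ref{lem:switch}. Otherwise $s\ge\xi/2$ and $s'\ge s/q$, so the ratio equals $s/s'=(1+O(q\xi))\,\hat s/\hat s'$.
\end{proof}

\subsection{Networks}

We first dispose of parallel edges.

\begin{lemma}\label{lem:simple}
Let $G$ be a $\Delta$-regular bipartite multigraph with $n$ vertices in each class. Form $G^*$ by replacing every edge $uv$ with a new copy of $K_{\Delta,\Delta}$ minus an edge $u'v'$, together with the edges $uv'$ and $u'v$. Then $G^*$ is simple, bipartite and $\Delta$-regular. Every $d$-factorization of $G^*$ induces one of $G$, and each $d$-factorization of $G$ is induced exactly $\prod_a\big(d_aZ_d(K_{\Delta,\Delta})/\Delta\big)^{d_an}$ times.
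\end{lemma}

\begin{proof}
Counting the edges of each colour from the two sides of a copy shows that $uv'$ and $u'v$ have the same colour. If this colour is $a$, the copy can be coloured in $d_aZ_d(K_{\Delta,\Delta})/\Delta$ ways, since $K_{\Delta,\Delta}$ is edge-transitive. Every $d$-factorization of $G$ has $d_an$ edges of colour $a$.
\end{proof}

Identify the colours with the standard basis of $\mathbb C^q$. Let $S$ be the operator on $\mathbb C^q\otimes\mathbb C^q$ which exchanges the two factors, and put
\[
R(x)=I+xS\qquad(x>0).
\]

\begin{definition}
A \emph{junction} of weight $x$ has two labelled inputs, two labelled outputs, and the matrix $R(x)$. A \emph{network} is a finite set of junctions in which some outputs are joined to inputs by wires, each input and output being used at most once. Its \emph{matrix} is indexed by the colourings of the unused inputs and outputs. An entry is the sum, over all colourings of the wires, of the product of the corresponding entries of the junction matrices. If every input and output is used, the network is \emph{closed} and this number is its \emph{value}.
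\end{definition}

Let $x_0=1/(q-2)$.

\begin{lemma}\label{lem:junction}
From a closed network with $m$ junctions, all of weight $x_0$, we can construct a $q$-regular bipartite multigraph $G$ on $4m$ vertices such that $Z_q(G)$ is $\big((q-2)\,(q-2)!^2\big)^m$ times the value of the network.
\end{lemma}

\begin{proof}
Replace each junction by left vertices $u_1,u_2$ and right vertices $v_1,v_2$. Join $u_i$ to $v_i$ by $q-2$ parallel edges, and add the edges $u_1v_2$ and $u_2v_1$. Attach the $i$th input wire to $u_i$ and the $i$th output wire to $v_i$. The wires become edges, and the result is $q$-regular and bipartite.

Let the inputs have colours $a,b$, the outputs $a',b'$, and the edges $u_1v_2$, $u_2v_1$ the colours $e,f$. The parallel edges can be coloured if and only if $\{a,e\}=\{a',f\}$ and $\{b,f\}=\{b',e\}$ are two-element sets, and then in $(q-2)!^2$ ways. If $a'=a$, then $b'=b$ and $e=f\notin\{a,b\}$. This leaves $q-2$ choices when $a\ne b$, and $q-1$ when $a=b$. If $a'\ne a$, then $a'=b=e$ and $b'=a=f$. Hence the number of extensions is the corresponding entry of $(q-2)!^2\big((q-2)I+S\big)$.
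\end{proof}

For $q=3$ this is the square relation for cubic webs \cite{Kup}.

\begin{lemma}\label{lem:dense}
Call $x$ \emph{available} if a positive multiple of $R(x)$ is the matrix of a network whose junctions all have weight $x_0$. The available weights are dense in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $x,y$ be available. Take a junction of each weight, and join the second output of each to the second input of the other. The matrix of this network is
\[
\tr_0\big[(I+xS_{10})(I+yS_{20})\big]=(q+x+y)I+xyS_{12},
\]
where $S_{ij}$ exchanges the factors $i,j$ and $\tr_0$ is the partial trace over the closed wire. So $xy/(q+x+y)$ is available. Iterating with $y=x_0\le1$ gives arbitrarily small available weights.

Junctions in series give $R(x)R(y)=(1+xy)R\big(\frac{x+y}{1+xy}\big)$. Thus $\tanh(k\operatorname{artanh}x)$ is available for all $k\ge1$ and all available $x<1$, and these numbers are dense in $(0,1)$. Finally, exchanging the outputs gives $R(x)S=xR(1/x)$.
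\end{proof}

\subsection{The spin systems}

A \emph{spin} is a unit vector $z\in\mathbb C^q$. We write $dz$ for the uniform probability measure on spins, and $P_z=zz^*$. Let $\Pi_k$ be the average of the $k!$ operators which permute the factors of $(\mathbb C^q)^{\otimes k}$. It is the projection onto the symmetric tensors, and Schur's lemma gives the standard identity
\begin{equation}\label{eq:schur}
\int P_z^{\otimes k}\,dz=\binom{k+q-1}{q-1}^{-1}\Pi_k .
\end{equation}
Splitting the permutations according to whether they fix the last factor, we get
\begin{equation}\label{eq:rec}
\Pi_k=\frac1k\,(\Pi_{k-1}\otimes I)\,\big(I+(k-1)S_{k-1,k}\big)\,(\Pi_{k-1}\otimes I).
\end{equation}
So for $k\ge2$, a positive multiple of $\Pi_k$ is the matrix of a network with weights in $[k-1]$.

\begin{definition}
A \emph{spin system} consists of spins $z_1,\dots,z_m$ and a list of \emph{factors}, each on distinct spins. Writing $P_i=P_{z_i}$, the factors are of two kinds:
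\begin{align*}
\text{a \emph{pair factor} of weight $x$:}&\quad \tr\big[R(x)(P_i\otimes P_j)\big]=1+x\tr(P_iP_j),\\
\text{a \emph{triple factor} with \emph{hub} $z_l$:}&\quad \tr\big[(P_l\otimes I)\,R(1)\,(P_i\otimes P_j)\,R(1)\big].
\end{align*}
Its \emph{partition function} $\mathcal Z$ is the integral of the product of the factors with respect to $dz_1\cdots dz_m$.
\end{definition}

Both kinds of factor are non-negative; a triple factor is the trace of a product of two positive semidefinite matrices.

\begin{theorem}\label{thm:simulate}
Fix $D\in\mathbb N$, a finite set of positive weights, and $\varepsilon>0$. Consider spin systems whose pair factors have these weights, and in which every spin occurs in at least $2$ and at most $D$ factors. Given such a system with $m$ spins, we can construct in polynomial time a simple $q$-regular bipartite graph $G$ with $O(m)$ vertices and a rational number $K$ such that
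\[
|\log Z_q(G)-\log\mathcal Z-K|\le\varepsilon m .
\]
\end{theorem}

\begin{proof}
Each factor is the value of a closed diagram of one or two junctions, with the matrices $P_i$ inserted into some of its wires. If the $i$th spin occurs in $k$ factors, the product of all diagrams is a linear function of $P_i^{\otimes k}$. By \eqref{eq:schur} and \eqref{eq:rec}, integrating over $z_i$ replaces these $k$ insertions by a network of bounded size, up to a positive scalar depending only on $k$. After integrating over all spins we have a closed network with $O(m)$ junctions, whose weights come from a fixed finite set.

For each weight $x$ in this set choose, by Lemma~\ref{lem:dense}, an available $x'$ with $|\log(x'/x)|\le\xi$. The entries of $R(x)$ and $R(x')$ are non-negative and agree within a factor $e^{\xi}$. So replacing every weight by its approximation changes the logarithm of the value by $O(\xi m)$, where the implied constant does not depend on $\xi$. Choose $\xi$ so that this is at most $\varepsilon m/2$.

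Now substitute the networks which realize the weights $x'$, and apply Lemmas~\ref{lem:junction} and~\ref{lem:simple}. Each step multiplies the size by a constant. It multiplies the value by scalars from a fixed finite list, with known multiplicities of order $O(m)$. Fixed rational approximations of the logarithms of these scalars give $K$.
\end{proof}

It remains to build a spin system whose partition function reveals the independence number of a cubic graph.

\section{Constructing the spin system}

The construction has two stages. First we find a block of spins which is equally likely, to exponential order, to be disordered or ordered. Then we place a block at each vertex of a cubic graph, and make ordered neighbours repel each other.

\subsection{Stage 1: a single block}

Let $\mathcal H$ be the Euclidean space of traceless Hermitian $q\times q$ matrices, with $\|h\|^2=\tr h^2$. For $h\in\mathcal H$ and $\beta>0$, define
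\[
\Lambda(h)=\log\int e^{\tr(hP_z)}dz,\qquad
\rho(h)=\int P_z\,e^{\tr(hP_z)-\Lambda(h)}dz,\qquad
\Phi_\beta(h)=\Lambda(h)-\frac{\|h\|^2}{2\beta}.
\]
The matrix $\rho(h)$ is positive semidefinite and has trace $1$. Let $p(h)$ be its largest eigenvalue, and put $p_0=1/q$. The function $p$ is continuous, $p_0\le p(h)\le1$, and $\rho(0)=I/q$.

\begin{definition}
A \emph{block} consists of $N$ spins, with a pair factor of weight $\beta/N$ on each of the $\binom N2$ pairs.
\end{definition}

\begin{lemma}\label{lem:block}
For fixed $\beta$ and uniformly in the spins, the product of the factors of a block equals
\[
e^{\beta N/(2q)+O(\log N)}\int_{\mathcal H}\exp\Big(\sum_{i=1}^N\tr(hP_i)-\frac{N\|h\|^2}{2\beta}\Big)\,dh .
\]
\end{lemma}

\begin{proof}
Let $X=\sum_i(P_i-I/q)\in\mathcal H$. Since $0\le\tr(P_iP_j)\le1$, the logarithm of the product is
\[
\frac\beta N\sum_{i<j}\tr(P_iP_j)+O(1)=\frac{\beta}{2N}\|X\|^2+\frac{\beta N}{2q}+O(1).
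\]
We have $\sum_i\tr(hP_i)=\tr(hX)$, so the Gaussian integral equals $(2\pi\beta/N)^{(q^2-1)/2}\exp\big(\beta\|X\|^2/(2N)\big)$.
\end{proof}

The next lemma is the place where three colours are essential.

\begin{lemma}[Phase coexistence]\label{lem:coexist}
There are $\beta_c>0$ and a non-empty compact set $\mathcal M\subseteq\mathcal H\setminus\{0\}$ such that $\Phi_{\beta_c}\le0$, with equality exactly on $\{0\}\cup\mathcal M$. Moreover, $p(h)>p_0$ for all $h\in\mathcal M$.
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, the first three moments of $\tr(hP_z)$ are
\[
0,\qquad \frac{\tr h^2}{q(q+1)},\qquad \frac{2\tr h^3}{q(q+1)(q+2)} .
\]
Hence, as $h\to0$,
\[
r(h):=\frac{2\Lambda(h)}{\|h\|^2}=\frac1{q(q+1)}+\frac{2\tr h^3}{3q(q+1)(q+2)\|h\|^2}+O(\|h\|^2).
\]
For $h_1=\operatorname{diag}(q-1,-1,\dots,-1)$ we have $\tr h_1^3=q(q-1)(q-2)>0$. So for small $t>0$, the value $r(th_1)$ is strictly larger than the limit of $r$ at $0$. Also $r(h)\to0$ as $\|h\|\to\infty$, because $0\le\Lambda(h)\le\|h\|$. Therefore $r$ attains its supremum on a non-empty compact set $\mathcal M\subseteq\mathcal H\setminus\{0\}$. Define $1/\beta_c$ to be this supremum.

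Let $h\in\mathcal M$. The function $t\mapsto\Lambda(th)$ is convex and vanishes at $0$. Its derivative at $t=1$ is $\tr(h\rho(h))$, which is therefore at least $\Lambda(h)>0$. So $\rho(h)\ne I/q$, and $p(h)>p_0$.
\end{proof}

\subsection{Stage 2: joining the blocks}

For positive semidefinite matrices $\rho,\tau$ of trace $1$ and a spin $z$, let
\[
w(\rho,\tau,z)=\tr\big[(P_z\otimes I)\,R(1)\,(\rho\otimes\tau)\,R(1)\big].
\]
This is the mean of a triple factor with hub $z$, when its other two spins are independent and their projections have means $\rho$ and $\tau$. Put
\[
\omega(p,p')=p+p'+2pp',\qquad \omega_0=\omega(p_0,p_0),\qquad a(p)=\log\frac{\omega(p,p_0)}{\omega_0}.
\]

\begin{lemma}[Repulsion]\label{lem:repel}
\leavevmode
\begin{enumerate}
\item[(i)] If $\rho,\tau$ have largest eigenvalues $p,p'$, then $w(\rho,\tau,z)\le\omega(p,p')$. Equality holds if $\rho z=pz$ and $\tau z=p'z$.
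\item[(ii)] For $p,p'\in[p_0,1]$ we have $\log\omega(p,p')=\log\omega_0+a(p)+a(p')-b(p,p')$, where $b$ is continuous and non-negative, and $b(p,p')=0$ if and only if $p=p_0$ or $p'=p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $R(1)=I+S$ and using $\tr[S(A\otimes B)]=\tr(AB)$, we get
\[
w(\rho,\tau,z)=\langle z,\rho z\rangle+\langle z,\tau z\rangle+2\operatorname{Re}\langle\rho z,\tau z\rangle ,
\]
which gives (i). Part (ii) follows from the identity
\[
\omega(p,p_0)\,\omega(p_0,p')-\omega(p,p')\,\omega_0=(p-p_0)(p'-p_0).\qedhere
\]
\end{proof}

We now fix some constants, which depend only on $q$. By Lemma~\ref{lem:coexist}, there are $p_1>p_0$ and an open set $U\supseteq\mathcal M$ on which $p(h)\ge p_1$. Let $b_0>0$ be the minimum of $b$ on $[p_1,1]^2$. For $\kappa\ge0$ put
\[
g(h)=3a(p(h))-\kappa\|h\|^2 .
\]
The maximum of $g$ on $\mathcal M$ is continuous in $\kappa$, is positive for $\kappa=0$, and tends to $-\infty$ as $\kappa\to\infty$. So we can fix $\kappa$ such that
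\[
\gamma:=\max_{h\in\mathcal M}g(h)\in(0,b_0].
\]
Let $h^*\in\mathcal M$ attain this maximum. For $\delta>0$, define $\beta=\beta(\delta)$ by $1/\beta=1/\beta_c+2\kappa\delta$, so that $\Phi_\beta(h)=\Phi_{\beta_c}(h)-\kappa\delta\|h\|^2$.

For a cubic graph $H$ on $n$ vertices and matrices $\mathbf h=(h_u)_{u\in V(H)}$ in $\mathcal H$, let
\[
\Psi(\mathbf h)=\sum_{u\in V(H)}\Phi_\beta(h_u)+\delta\sum_{uv\in E(H)}\log\omega\big(p(h_u),p(h_v)\big),
\qquad
\Psi_0=\delta\Big(\frac{3n}2\log\omega_0+\gamma\,\alpha(H)\Big).
\]

\begin{lemma}\label{lem:opt}
Let $\varepsilon>0$, and let $\delta$ be small enough in terms of $q$ and $\varepsilon$. Then $\Psi(\mathbf h)\le\Psi_0+\varepsilon\delta n$ for all $H$ and $\mathbf h$. Moreover, $\Psi(\mathbf h)=\Psi_0$ if $h_u=h^*$ on a maximum independent set and $h_u=0$ elsewhere.
\end{lemma}

\begin{proof}
Put $f(h)=\Phi_{\beta_c}(h)/\delta+g(h)$. Since $H$ is cubic, Lemma~\ref{lem:repel}(ii) gives
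\begin{equation}\label{eq:psi}
\frac{\Psi(\mathbf h)}{\delta}=\frac{3n}2\log\omega_0+\sum_uf(h_u)-\sum_{uv\in E(H)}b\big(p(h_u),p(h_v)\big).
\end{equation}
The second assertion follows, because $f(0)=0$ and $f(h^*)=\gamma$.

The open set $U_0=\{h: g(h)<\varepsilon\}$ contains $0$, and the open set $U_1=\{h\in U: g(h)<\gamma+\varepsilon\}$ contains $\mathcal M$. Outside $U_0\cup U_1$ the function $\Phi_{\beta_c}$ is at most a negative constant, since it is continuous and negative there and tends to $-\infty$ at infinity. As $g\le3a(1)$, we have $f\le0$ outside $U_0\cup U_1$ when $\delta$ is small. Also $f\le g$ everywhere. Therefore $f\le\gamma+\varepsilon$ on $U$, and $f\le\varepsilon$ off $U$.

Let $T=\{u:h_u\in U\}$, and let $e(T)$ be the number of edges inside $T$. The last two sums in \eqref{eq:psi} together contribute at most
\[
\varepsilon n+\gamma|T|-b_0e(T)\le\varepsilon n+\gamma\big(|T|-e(T)\big)\le\varepsilon n+\gamma\,\alpha(H).
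\]
The last step holds because deleting one end of every edge inside $T$ leaves an independent set.
\end{proof}

\begin{definition}
Let $\delta\le1/3$, and let $\delta N\ge2$ be an integer. The spin system $\mathcal S(H)$ has a block of $N$ spins, with parameter $\beta(\delta)$, for each vertex of $H$. For each edge $e=uv$ it has one further spin $z_e$, and $\delta N$ triple factors with hub $z_e$. Each of these uses one spin from the block of $u$ and one from the block of $v$. No spin of a block is used in more than one triple factor.
\end{definition}

The last requirement can be met because $3\delta N\le N$. There are $n(N+3/2)$ spins, and each occurs in at least $2$ and at most $N$ factors.

\begin{lemma}\label{lem:free}
Let $\varepsilon$ and $\delta$ be as in Lemma~\ref{lem:opt}. The partition function of $\mathcal S(H)$ satisfies
\[
\Big|\log\mathcal Z-\frac{\beta Nn}{2q}-N\Psi_0\Big|\le\varepsilon\delta Nn+O(n\log N),
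\]
where the implied constant depends only on $q$ and $\delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:block} to every block. This is legitimate because all factors are non-negative. For fixed matrices $h_u$ and fixed hubs, integrate over the spins of the blocks. Each spin in the block of $u$ contributes $e^{\Lambda(h_u)}$. If it occurs in a triple factor, its projection is in addition replaced there by $\rho(h_u)$, as the factor is linear in that projection. Hence $\mathcal Z=e^{\beta Nn/(2q)+O(n\log N)}\,J$, where
\[
J=\int\exp\Big(N\sum_u\Phi_\beta(h_u)\Big)\prod_{e=uv}w\big(\rho(h_u),\rho(h_v),z_e\big)^{\delta N}\prod_udh_u\prod_edz_e .
\]
By Lemmas~\ref{lem:repel}(i) and~\ref{lem:opt},
\[
J\le\int e^{N\Psi(\mathbf h)}d\mathbf h\le e^{(N-1)(\Psi_0+\varepsilon\delta n)}\int e^{\Psi(\mathbf h)}d\mathbf h .
\]
The last integral is at most $e^{O(n)}$, since $\omega\le4$ and $\Phi_\beta(h)\le\|h\|-\|h\|^2/(2\beta)$. As $|\Psi_0|=O(n)$, this proves the upper bound.

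For the lower bound, put $h_u=h^*$ on a maximum independent set and $h_u=0$ elsewhere. Let every $z_e$ be the same unit eigenvector of $\rho(h^*)$ for the eigenvalue $p(h^*)$. At this point equality holds in Lemma~\ref{lem:repel}(i) on every edge, so the integrand of $J$ equals $e^{N\Psi_0}$. The functions $\Phi_\beta$ and $\log w$ are smooth near the finitely many arguments that occur. So moving each variable by at most $1/N$ changes the logarithm of the integrand by $O(n)$, for large $N$. This neighbourhood has measure at least $N^{-O(n)}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:dich}}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Take $\varepsilon=\gamma\eta_0/8$, where $\eta_0$ comes from Theorem~\ref{thm:MIS}. Fix a rational $\delta\le1/3$ which is small enough for Lemma~\ref{lem:opt}. Then fix $N$, with $\delta N$ an integer, so large that the error in Lemma~\ref{lem:free} is at most $2\varepsilon\delta Nn$. Put $\lambda=\gamma\delta N$. There is a constant $K_0$ such that, for every cubic graph $H$ on $n$ vertices,
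\[
|\log\mathcal Z-K_0n-\lambda\alpha(H)|\le\eta_0\lambda n/4 .
\]
All these constants depend only on $q$. So Theorem~\ref{thm:simulate} applies to the systems $\mathcal S(H)$. It yields in polynomial time a simple $q$-regular bipartite graph $G$ on at most $Cn$ vertices, with $C=C(q)$, and a rational number $K$ such that
\[
|\log Z_q(G)-K-K_0n-\lambda\alpha(H)|\le\eta_0\lambda n/2 .
\]
Let $c_q=\eta_0\lambda/(4C)$. An approximation of $Z_q(G)$ within a factor $\exp(c_q|V(G)|)$ determines $\alpha(H)$ within $3\eta_0n/4$. Using fixed rational approximations of $K_0$ and $\lambda$, we can therefore compute $\alpha(H)$ within $\eta_0n$. By Theorem~\ref{thm:MIS}, this proves (a).

By Lemma~\ref{lem:sample} and (a), a sampler with error $1/3$ would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. This proves (b).\qed

\paragraph{Proof of Theorem~\ref{thm:dich}.}
The case $c=1$ is trivial, and the case $c=2$ is contained in Theorem~\ref{thm:JSV}. Let $c\ge3$ and $\Delta=\sum_ad_a$. We reduce from $c$-edge-colourings, using gadgets which absorb all but one edge of each colour at a vertex.

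Group the colours into classes $T_1,\dots,T_s$, where $T_i=\{a:d_a=t_i\}$ and $t_1>\dots>t_s$. An \emph{$r$-gadget} is a bipartite multigraph with $r$ input half-edges at left vertices and $r$ output half-edges at right vertices, in which all degrees are $\Delta$. Its matrix is indexed by the colourings of the inputs and of the outputs. It counts their extensions in which every vertex meets $d_a$ edges of colour $a$. Let $E_i$ be the zero-one matrix, indexed by $[c]^{|T_i|}$, whose entry is $1$ exactly when both indices are orderings of $T_i$.

\medskip
\emph{Claim.} For each $i$ and $0<\eta<1/2$ we can construct, in time polynomial in $\log(1/\eta)$, a $|T_i|$-gadget whose matrix, divided by a known positive rational number, is entrywise within $\eta$ of $E_i$.
\medskip

We use induction on $i$. Suppose first that gadgets with matrices exactly $E_1,\dots,E_{i-1}$ are at hand. Let $r=|T_i|$ and $\Delta'=\sum_{j\ge i}t_j|T_j|$. Take a left vertex $u$ and a right vertex $v$. For each $j<i$, attach $t_j$ copies of the $j$th gadget, with their outputs at $u$ and their inputs at $v$. These use up the colours of $T_1,\dots,T_{i-1}$ at both vertices. Add $\Delta'-r$ parallel edges $uv$, and leave $r$ inputs at $u$ and $r$ outputs at $v$.

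Let $B$ be the matrix of this gadget. An entry of $B$ vanishes unless both indices use only colours from $T_i\cup\dots\cup T_s$, and use them with the same multiplicities $k_a\le d_a$. In that case it is a constant times $\prod_a1/(d_a-k_a)!$, where $a$ runs over these colours. So $B$ is block diagonal. The block of $k$ has equal entries and order $r!/\prod_ak_a!$. Its only non-zero eigenvalue is therefore a constant times
\[
\prod_a\binom{d_a}{k_a}\le\prod_a\frac{d_a^{\,k_a}}{k_a!}\le t_i^{\,r}.
\]
Equality holds throughout if and only if $k$ is the indicator of $T_i$. Thus, if $\mu$ is the largest eigenvalue of $B$, then $(B/\mu)^\ell$ converges exponentially fast to $E_i/r!$. The matrix $B^\ell$ is realized by $\ell$ copies of the gadget in series, and $\ell=O(\log(1/\eta))$ copies give error $\eta/2$.

Now replace the exact gadgets by those of the induction hypothesis, with error $\eta'$. This changes $B/\mu$, which has operator norm $1$, by $O(\eta')$. So it changes the $\ell$th power by $O(\ell\eta')$, provided $\ell\eta'\le1$. Taking $\eta'$ to be a small constant times $\eta/\ell$ proves the claim.

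\medskip

Let $G$ be a $c$-regular bipartite graph with $n$ vertices in each class. Pair its left and right vertices arbitrarily. To each pair attach $t_i-1$ copies of the $i$th gadget, for every $i$, with outputs at the left vertex and inputs at the right one. The resulting multigraph $G'$ is bipartite and $\Delta$-regular.

If the gadgets had matrices exactly $E_i$, they would take $d_a-1$ edges of colour $a$ at every vertex of $G$. Every $c$-edge-colouring of $G$ would then extend to the same known number of $d$-factorizations of $G'$, and no other map $E(G)\to[c]$ would extend. There are $c^{O(n)}$ colourings of the edges at the vertices of $G$. With the actual gadgets, the normalized weight of each differs from its ideal value, $0$ or $1$, by $O(n\eta)$. The ideal total is at least $1$. Take $\eta=c^{-C'n}$ with a large constant $C'$. Then $G'$ has polynomial size, and the following hold.
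\begin{itemize}
\item The number $Z_d(G')$ equals a known multiple of $Z_c(G)$, up to a factor $1\pm1/20$.
\item The restriction to $E(G)$ of a uniform $d$-factorization of $G'$ is within distance $1/12$ of a uniform $c$-edge-colouring of $G$.
\end{itemize}
Finally, make $G'$ simple by Lemma~\ref{lem:simple}. An FPRAS for $d$-factorizations would now approximate $Z_c(G)$ within a constant factor, and a sampler with error $1/4$ would give a sampler for $c$-edge-colourings with error $1/3$. By Theorem~\ref{thm:main}, either of these implies $\mathrm{NP}=\mathrm{RP}$.\qed

\end{document}
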